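\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PPM}{\textsc{PPM}}
\newcommand{\SPPM}{\textsc{\#PPM}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}

\title{Long patterns make pattern-counting easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a \emph{pattern} $\pi$ of length $k$ and a \emph{text} $\tau$ of length $n$, the problem \PPM{} asks whether $\tau$ contains $\pi$, and \SPPM{} asks for the number of occurrences. With the parameter $k$, counting is intractable even for very restricted patterns, and deciding is unlikely to have a polynomial kernel. We show that both obstacles disappear for the complementary parameter $d=n-k$, where brute force takes time $n^{d+O(1)}$. For arbitrary permutations, we obtain these results:
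\begin{enumerate}
\item \SPPM{} can be solved in time $O(d^2n)+2^{O(d\log d)}\log n$, and
\item \PPM{} can be solved in time $O(4^d dn)$ and has a kernel of size polynomial in $d$.
\end{enumerate}
The main tool is a structure theorem: all the occurrences of $\pi$ coincide outside of $O(d^5)$ arithmetic progressions of points, and these can be found without finding any occurrence. We also prove that computing a longest common pattern of two permutations is fixed-parameter tractable in the number of deleted entries.
\end{abstract}

\section{Introduction}

In \textsc{Permutation pattern matching} (\PPM), we are given a text $\tau$ of length $n$ and a pattern $\pi$ of length $k$, and we look for a subsequence of $\tau$ ordered in the same way as $\pi$. The counting version \SPPM{} asks how many such subsequences there are. Bose, Buss and Lubiw~\cite{BBL} proved that the two problems are NP-complete and \#P-complete, respectively.

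Most of the later work measures the complexity in terms of the pattern. Ahal and Rabinovich~\cite{AR} gave an algorithm whose exponent is linear in the tree-width of the incidence graph of $\pi$, and Berendsohn, Kozma and Marx~\cite{BKM} sharpened it and extended it to counting. Guillemot and Marx~\cite{GM} showed that \PPM{} can be solved in linear time for each fixed $k$. This result has two known limits. Bliznets et al.~\cite{BCKM} ruled out a kernel of size polynomial in $k$ unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$. Moreover, counting is not fixed-parameter tractable in $k$ unless $\mathrm{FPT}=\mathrm{W}[1]$~\cite{BKM}.

Jel\'inek, Opler and Pek\'arek~\cite{JOP} showed that restricting the pattern does little to remove the second limit. Their reduction from \textsc{Clique} applies to every class of patterns with the computable long path property, and already the 321-avoiding permutations form such a class. Their quantitative bounds assume the exponential time hypothesis, whose refutation has recently been announced (see~\cite{SH26}), but the reduction does not depend on it.

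In these reductions, the text is far longer than the pattern. We ask whether this is necessary, and so we consider the \emph{excess} $d=n-k$, the number of entries that have to be deleted from the text. There are $\binom nk=\binom nd$ candidates for an occurrence, so brute force treats $k$ and $d$ symmetrically. The algorithms above do not, and neither do the algorithms whose running time depends on the text alone~\cite{BL,GR,Kozma}. We are not aware of an earlier bound in terms of $d$ that improves on $n^{d+O(1)}$ for general inputs.

Our main results show that the excess is an easier parameter than the length of the pattern. They need no assumption on $\pi$ or $\tau$, and all the algorithms are deterministic.
\begin{itemize}
\item \SPPM{} can be solved in time $O(d^2n)+2^{O(d\log d)}\log n$ (Theorem~\ref{thm:count}). Thus counting takes linear time for each fixed $d$, although there may be $\binom nd$ occurrences.
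\item \PPM{} can be solved in time $O(4^d dn)$ (Theorem~\ref{thm:decide}), and it has a kernel of size polynomial in $d$ (Theorem~\ref{thm:kernel}).
\end{itemize}
In both bounds, the exponent of the factor depending on $d$ is optimal up to $d^{o(1)}$ under the satisfiability hypothesis; see Subsection~\ref{ssec:consequences}.

The counting algorithm and the kernel rest on a structural fact, proved in Section~\ref{sec:period}. If an interval of the pattern can be matched to the text at two different offsets, then it consists of few arithmetic progressions of points. Since the offsets of an occurrence are monotone, all the ambiguity is confined to the two ends of at most $d+1$ intervals, which can be found greedily. The set of all occurrences then has a description with $d^{O(1)}\log n$ bits (Theorem~\ref{thm:digest}).

In Section~\ref{sec:lcp}, we allow deletions from both permutations. This is the \textsc{Longest Common Pattern} problem of Bouvel and Rossin~\cite{BR}, which contains \PPM{} as a special case. The offsets are no longer monotone, but a further argument gives the following.
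\begin{itemize}
\item In time $2^{O(d^2\log d)}n^2$, one can decide whether two permutations of length at most $n$ can be made equal by deleting at most $d$ entries in total (Theorem~\ref{thm:lcp}).
\end{itemize}

The closest earlier work is combinatorial: Ray and West~\cite{RW} counted the permutations of length $k+2$ that contain a given pattern of length $k$, which requires understanding when two insertions give the same result. Marx and Schlotter~\cite{MS} studied the analogous parameter for induced subgraph isomorphism on interval graphs. Gawrychowski and Uzna\'nski~\cite{GU} considered order-preserving matching with mismatches; there the same positions are removed from both sequences, so no offsets arise. The principle that two nearby matches force periodicity is standard for strings (see, e.g.,~\cite{CKW}). Other borrowed tools are credited where they are used.

We point out what is not achieved here. Jel\'inek and Kyn\v{c}l~\cite{JK} asked whether bounded tree-width characterises the pattern classes on which \PPM{} is polynomial. Our results concern a different restriction of the input and do not answer that question.

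\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $[a,b]$ denotes an interval of integers. The \emph{diagram} of a permutation $\pi$ is the set $S_\pi=\{(i,\pi(i))\}$, whose elements are the \emph{points} of $\pi$. The first coordinate of a point is its \emph{position} and the second is its \emph{value}. We often identify a point with its position. The \emph{incidence graph} $G_\pi$ joins two points if their positions or their values are consecutive. An \emph{occurrence} of $\pi$ in $\tau$ is a map from $S_\pi$ to $S_\tau$ that is strictly increasing in both coordinates.

Throughout, $\pi$ has length $k$, $\tau$ has length $n$, and $d$ is a positive integer. In Subsection~\ref{ssec:digest} and Section~\ref{sec:alg} we have $d=n-k$; the case $n\le k$ is trivial. In running times, $\log d$ stands for $\log_2(d+1)$, and we use the RAM model with words of $O(\log n)$ bits.

\paragraph*{Shifts and lists}
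If a point $p$ of $\pi$ is mapped to the point $p+(a,b)$ of $\tau$, we call $a$ its \emph{horizontal shift} and $b$ its \emph{vertical shift}. The \emph{list} of the point at position $i$ is
\[
L(i)=\bigl\{(a,b)\in[-d,d]^2;\ (i+a,\ \pi(i)+b)\in S_\tau\bigr\}.
\]
Every list is a \emph{matching}: each coordinate of a pair determines the other. Given one of them, the other can be found in constant time from $\tau$ or $\tau^{-1}$.

A map $f\colon[k]\to[k+d]$ is strictly increasing exactly when $f(i)-i$ is a non-decreasing function with values in $[0,d]$. Applying this to both coordinates gives the following description.

\begin{observation}\label{obs:shifts}
If $d=n-k$, then the occurrences of $\pi$ in $\tau$ correspond bijectively to the pairs $(\alpha,\beta)$ of non-decreasing functions $[k]\to[0,d]$ such that $(\alpha(i),\beta(\pi(i)))\in L(i)$ for all $i\in[k]$.
\end{observation}

From now on we identify an occurrence with the pair $(\alpha,\beta)$.

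\paragraph*{Progressions and blocks}
A \emph{progression} is a set of points $\{(x+js,\ y+jt);\ 0\le j<\ell\}$ with $1\le s\le 2d$ and $|t|\le 2d$. For $s\in[2d]$, a position $i$ is \emph{$s$-regular} if $i+2s\le k$, $L(i)=L(i+s)$, and
\[
\pi(i+2s)-\pi(i+s)=\pi(i+s)-\pi(i)\in[-2d,2d].
\]
A \emph{block} is an interval of positions that either has one element or, for some $s\in[2d]$, consists of $s$-regular positions. We call $s$ its \emph{period}, and we give period~1 to a block with one element.

In a block of period $s$, each residue class modulo $s$ forms a progression whose points all have the same list. A nonempty subinterval of a block is again a block. Consequently, the longest interval that starts at a given position and is a union of at most $K$ blocks can be found greedily, and the same holds for intervals that end at a given position. The regularity of all positions, for all periods, can be tabulated in time $O(d^2n)$.

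\section{Periodicity bounds}\label{sec:period}

\subsection{Intervals with two shifts}\label{ssec:two}

Let $I$ be an interval of positions of $\pi$. We say that an integer $a\in[-d,d]$ \emph{fits} $I$ if
\begin{itemize}
\item for every $i\in I$ there is a number $b(i)$ with $(a,b(i))\in L(i)$, and
\item when the points of $I$ are read from bottom to top, $b$ changes at most $d$ times.
\end{itemize}
A shift that fits $I$ also fits every subinterval of $I$. The definition ignores the points outside $I$, which is what will make fitting shifts easy to find.

\begin{proposition}\label{pro:period}
If two different shifts fit an interval $I$, then $I$ is a union of at most $125d^2$ blocks.
\end{proposition}

\begin{proof}
Let $a<a'$ be the two shifts, and let $b$ and $b'$ be the corresponding functions on $I$. Call $i\in I$ \emph{safe} if $[i-10d,i+10d]\subseteq I$ and each of $b,b'$ is constant on the points of $I$ with values in $[\pi(i)-10d,\pi(i)+10d]$. The first condition fails for at most $20d$ positions. Each of the at most $2d$ changes of $b$ and $b'$ makes the second condition fail for at most $20d+1$ positions. Hence at most $62d^2$ positions are unsafe. We show that every safe position is $s$-regular for $s=a'-a$. The unsafe positions and the intervals between them then form at most $124d^2+1$ blocks.

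Fix a safe position $i$, and put $p=(i,\pi(i))$, $c=(a,b(i))$ and $c'=(a',b'(i))$. We first claim that every integer point $z$ with $\|z-p\|_\infty\le 8d$ satisfies
\begin{equation}\label{eq:local}
z\in S_\pi\iff z+c\in S_\tau\iff z+c'\in S_\tau .
\end{equation}
Write $z=(j,v)$, so that $j\in I$. The only point of $\tau$ at position $j+a$ has value $\pi(j)+b(j)$. If $z\in S_\pi$, then $\pi(j)=v$, and safety gives $b(j)=b(i)$. Thus $z+c\in S_\tau$. Conversely, if $z+c\in S_\tau$, then $\pi(j)+b(j)=v+b(i)$. Therefore $|\pi(j)-v|\le 2d$ and $|\pi(j)-\pi(i)|\le 10d$. Again $b(j)=b(i)$, and so $\pi(j)=v$. The same argument applies to $c'$, which proves~\eqref{eq:local}.

Let $u=c'-c$. Its first coordinate is $s$, and $\|u\|_\infty\le 2d$. If $z\in S_\pi$ and $\|z-p\|_\infty\le 6d$, then $(z+u)+c=z+c'\in S_\tau$, so $z+u\in S_\pi$ by~\eqref{eq:local}. In particular, $p+u$ and $p+2u$ are points of $\pi$. This is the condition on values in the definition of regularity.

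It remains to compare the lists. For $e\in[-d,d]^2$, apply~\eqref{eq:local} to $z=p+e-c$. It shows that $p+e\in S_\tau$ if and only if $p+u+e\in S_\tau$. Hence $L(i)=L(i+s)$.
\end{proof}

\subsection{The set of all occurrences}\label{ssec:digest}

A \emph{digest} consists of the numbers $k$ and $d$ and a partition of $[k]$ into intervals called \emph{parts}. Each part is either \emph{free} or has a period $s\in[2d]$. In the latter case, each residue class of the part modulo $s$ carries a progression $Q\subseteq[k]^2$, whose positions are exactly that class, and a matching $\Lambda_Q\subseteq[-d,d]^2$. A pair $(\alpha,\beta)$ of non-decreasing functions $[k]\to[0,d]$ \emph{satisfies} the digest if $(\alpha(x),\beta(y))\in\Lambda_Q$ for every progression $Q$ and every $(x,y)\in Q$.

A progression is stored as five integers. A digest with $O(d^4)$ parts therefore has $O(d^5)$ progressions and takes $O(d^5(d\log d+\log n))$ bits.

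\begin{theorem}\label{thm:digest}
Let $d=n-k$. In time $O(d^2n)$, we can either conclude that $\tau$ avoids $\pi$, or compute a digest with $O(d^4)$ parts that is satisfied exactly by the occurrences of $\pi$ in $\tau$.
\end{theorem}

\begin{proof}
We partition $[k]$ from left to right, always taking the longest interval that is fitted by some shift. If $(\alpha,\beta)$ is an occurrence, then every interval on which $\alpha$ is constant is fitted by that constant, because $\beta$ changes at most $d$ times. In this case $[k]$ can be partitioned into at most $d+1$ fitted intervals. Since fitting passes to subintervals, the greedy partition also has at most $d+1$ intervals. We reject if it needs more or gets stuck.

For a given starting position and a given shift $a$, the longest fitted interval is found in time $O(n)$. Take the longest interval on which $b$ is defined, and keep its points in a linked list sorted by value. Delete points from the right end of the interval, updating the number of changes of $b$, until this number is at most $d$. The whole partition thus takes time $O(d^2n)$.

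Let $J$ be an interval of the partition, fitted by the shift $a$ with the function $b$. Put $K=125d^2(d+1)$. Let $J^-$ and $J^+$ be the longest prefix and the longest suffix of $J$ that are unions of at most $K$ blocks, and let $R=J\setminus(J^-\cup J^+)$.

We claim that every occurrence $(\alpha,\beta)$ has $\alpha=a$ on $R$. The positions of $J$ with $\alpha<a$ form a prefix of $J$. This prefix consists of at most $d+1$ intervals on which $\alpha$ is constant, and each of them is fitted both by that constant and by $a$. By Proposition~\ref{pro:period}, the prefix is a union of at most $K$ blocks, so it lies in $J^-$. In the same way, the positions with $\alpha>a$ lie in $J^+$. This proves the claim.

We now define the parts inside $J$. The set $J^-\cup J^+$ is split into at most $2K$ disjoint blocks. Each becomes a part, and each of its progressions carries the common list of its points. If $R$ is nonempty, we mark its leftmost and its rightmost point. For every value taken by $b$ on $R$, we also mark the lowest and the highest point of $R$ on which $b$ has this value. A marked position $i$ becomes a one-element part carrying its point and the matching $\{(a,b(i))\}$. The intervals of $R$ between marked positions become free parts. There are $O(d^3)$ parts for each $J$, and all of this takes time $O(d^2n)$ in total.

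Every occurrence satisfies the digest, by the claim and because lists are matchings. Conversely, let $(\alpha,\beta)$ satisfy the digest. The condition of Observation~\ref{obs:shifts} is imposed directly on $J^-\cup J^+$. On $R$, monotonicity and the marked points give $\alpha(i)=a$ and $\beta(\pi(i))=b(i)$ for every $i$. Thus $(\alpha,\beta)$ is an occurrence.
\end{proof}

The proof also shows that all the occurrences agree on each set $R$. Hence they can differ only on $O(d^5)$ progressions.

\section{Algorithms for PPM and \#PPM}\label{sec:alg}

\subsection{Building blocks}

\paragraph*{Thresholds}
We encode a pair $(\alpha,\beta)$ of non-decreasing functions by its \emph{thresholds}
\[
0=X_0\le X_1\le\dots\le X_{d+1}=k,\qquad 0=Y_0\le Y_1\le\dots\le Y_{d+1}=k,
\]
where $\alpha(x)=a$ for $X_a<x\le X_{a+1}$, and $\beta(y)=b$ for $Y_b<y\le Y_{b+1}$. This encoding is a bijection.

\begin{observation}\label{obs:ends}
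Let $Q=\{(x+js,y+jt);\ 0\le j<\ell\}$ be a progression of a digest, and let $N_a$ be the number of its points with position at most $X_a$. The constraint of $Q$ holds if and only if, for every $a\in[0,d]$, either $N_a\ge N_{a+1}$, or there is $b\in[0,d]$ with $(a,b)\in\Lambda_Q$ and
\[
Y_b<y+jt\le Y_{b+1}\quad\text{for both } j=N_a \text{ and } j=N_{a+1}-1 .
\]
\end{observation}

Indeed, the points of $Q$ with horizontal shift $a$ are those with $N_a\le j<N_{a+1}$. The matching allows at most one vertical shift for them, and their values are monotone in $j$.

\paragraph*{Counting integer points}
We need to count the solutions of a Boolean combination of linear inequalities with few variables. Barvinok's algorithm~\cite{Barvinok} could be used for this, but our coefficients are small and a direct argument suffices. It combines the classical digit-by-digit automaton for linear constraints~\cite{BC} with the bound on the number of regions of a hyperplane arrangement.

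\begin{lemma}\label{lem:digits}
Let $F$ be a Boolean formula of size $O(q)$ over $q$ inequalities $w\cdot z\ge c$ in $m$ variables, with integer coefficients and $\|w\|_1\le W$, where $W\ge1$. The number of $z\in[0,2^h-1]^m$ satisfying $F$, and one such $z$ if it exists, can be computed with $(2qW)^{O(m)}h$ arithmetic operations.
\end{lemma}

\begin{proof}
For $j\in[0,h]$, let $z^{(j)}=\lfloor z/2^j\rfloor$, taken coordinatewise. For an inequality $w\cdot z\ge c$, put $g_j=w\cdot z^{(j)}-\lfloor c/2^j\rfloor$. The inequality holds exactly when $g_0\ge0$. If $z^{(j-1)}=2z^{(j)}+e$ with $e\in\{0,1\}^m$, then
\[
g_{j-1}=2g_j+w\cdot e-\varepsilon_j,\qquad\text{where }\varepsilon_j=\lfloor c/2^{j-1}\rfloor-2\lfloor c/2^j\rfloor\in\{0,1\}.
\]
In particular, if $|g_j|\ge W+1$, then $g_{j-1}$ has the same sign and $|g_{j-1}|\ge W+1$.

Truncate each $g_j$ to the interval $[-W-1,W+1]$, and call the resulting vector of $q$ numbers the \emph{state} of $z^{(j)}$. By the above, the state of $z^{(j-1)}$ is determined by the state of $z^{(j)}$, by $j$ and by $e$. Starting from $z^{(h)}=0$, we compute for $j=h,\dots,0$ all the states that occur. For each we keep the number of vectors $z^{(j)}$ in that state and one of these vectors. At the end we add up the counts of the states that satisfy $F$.

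For a fixed $j$, the state depends only on the position of $z^{(j)}$ relative to the hyperplanes $w\cdot x=\lfloor c/2^j\rfloor+r+\frac12$ with $r\in[-W-1,W]$, taken over all the inequalities with $w\ne0$. There are $H\le q(2W+2)$ such hyperplanes, and they contain no integer point. They divide $\mathbb{R}^m$ into at most $\sum_{i\le m}\binom Hi\le(H+1)^m$ regions. This bounds the number of states, and each state has $2^m$ transitions.
\end{proof}

\paragraph*{Configurations and probes}
The decision algorithm works with partially solved instances. A \emph{configuration} is a set $P$ of points of $\pi$ with two partitions into \emph{zones}, one for each axis. A zone $Z$ is ordered along its axis and has a \emph{range} $[l_Z,u_Z]\subseteq[0,d]$; its \emph{width} is $u_Z-l_Z$. A \emph{solution} gives each point of $P$ a pair of shifts from its list so that, in every zone, the shifts on the axis of the zone are non-decreasing and lie in its range.

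To \emph{probe} a zone $Z$, we tentatively give its first point the shift $l_Z$ on the axis of $Z$, and then apply the following rules as long as they assign something new.
\begin{enumerate}
\item If a point has a shift on one axis, give it on the other axis the shift prescribed by its list.
\item If a point has the shift $l_Y$ in a zone $Y$, give the same shift to its predecessor in $Y$. If it has the shift $u_Y$, give the same shift to its successor in $Y$.
\end{enumerate}
The probe stops with a \emph{conflict} as soon as the first rule finds no pair in the list, a shift falls outside the range of its zone, or a point receives two different shifts on one axis. It stops with a \emph{split} as soon as a point of a zone $Y$ receives a shift strictly between $l_Y$ and $u_Y$. If neither happens, the probe \emph{closes}.

Every shift assigned by a probe is forced in all the solutions in which the first point of $Z$ has the shift $l_Z$. A probe takes time proportional to the number of points it reaches. Probing is modelled on the 2-SAT algorithm of Even, Itai and Shamir~\cite{EIS}; propagation along matchings is also the basis of algorithms for \textsc{Unique Label Cover}~\cite{IWY}.

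\subsection{Counting and deciding}

\begin{theorem}\label{thm:count}
\SPPM{} can be solved in time $O(d^2n)+2^{O(d\log d)}\log n$, where $d=n-k$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:digest}, it suffices to count the threshold vectors that satisfy a digest with $O(d^4)$ parts. Give the free parts period~1, and regard $\{0\}$ as an additional free part. For each $a\in[d]$, we choose the part that contains $X_a$ and the residue of $X_a$ modulo the period $s_a$ of that part. This divides the threshold vectors into $O(d^5)^d$ disjoint families, which we count separately.

Within one family, $X_a=r_a+s_aZ_a$, where $r_a$ is the first element of the chosen class and $Z_a$ ranges over a known interval starting at~0. Consider a progression $Q$ with first position $x$, and the numbers $N_a$ of Observation~\ref{obs:ends}. If $Q$ lies in a part other than that of $X_a$, then $N_a$ is a constant. Otherwise $Q$ is a whole residue class of that part, so
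\[
N_a=\lfloor (X_a-x)/s_a\rfloor+1=Z_a+\lfloor (r_a-x)/s_a\rfloor+1 .
\]
The numbers $N_0$ and $N_{d+1}$ are constants as well.

The conditions of Observation~\ref{obs:ends} for all the progressions, the ordering of the thresholds and the ranges of the $Z_a$ now form a Boolean formula over $O(d^6)$ linear inequalities. Its $2d$ variables $Z_1,\dots,Z_d,Y_1,\dots,Y_d$ lie in $[0,k]$, and the coefficients of each inequality have $\ell_1$-norm at most $4d$. Lemma~\ref{lem:digits} counts the solutions with $2^{O(d\log d)}\log n$ operations on numbers of $O(d\log n)$ bits. Summing over the families gives the result.
\end{proof}

For the decision problem, the dependence on $d$ can be made single-exponential.

\begin{theorem}\label{thm:decide}
\PPM{} can be solved in time $O(4^d dn)$, where $d=n-k$.
\end{theorem}

\begin{proof}
We start with the configuration that contains all the points of $\pi$ and has one zone of range $[0,d]$ on each axis. By Observation~\ref{obs:shifts}, its solutions are the occurrences. Empty zones are always discarded, and we accept when no point is left. Otherwise we probe a zone $Z$ of maximum width and proceed according to the outcome.

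\subparagraph{The probe closes.}
Let $Q$ be the set of points that received shifts. Each of them has both shifts, and these form a pair from its list. In every zone $Y$, the points of $Q$ form a prefix with the shift $l_Y$ and a suffix with the shift $u_Y$. Therefore any solution on the points outside $Q$ extends to $Q$ by these shifts. Conversely, any solution restricts to the points outside $Q$. We delete $Q$ and continue.

\subparagraph{The probe ends with a conflict.}
In every solution, the first point of $Z$, and hence every point of $Z$, has a shift greater than $l_Z$. We increase $l_Z$ by one, and we reject the current branch if the range becomes empty.

\subparagraph{The probe ends with a split.}
Some point $p$ of a zone $Y$ received a shift $c$ with $l_Y<c<u_Y$. We forget the tentative shifts and branch into two configurations. In the first, $l_Z$ is increased by one. In the second, $Y$ is cut just after $p$ into two zones with ranges $[l_Y,c]$ and $[c,u_Y]$. A solution of either configuration solves the original one. Conversely, a solution of the original configuration solves the second if the first point of $Z$ has the shift $l_Z$, and it solves the first otherwise.

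\subparagraph{Running time.}
Let $\mu=\sum_Y\max(u_Y-l_Y-1,0)$, summed over all the zones. Initially $\mu=2d-2$, and no step increases it. At a split, $Y$ has width at least~2, and so does $Z$ by its choice. Hence $\mu$ decreases in both branches. The search tree therefore has at most $4^{d-1}$ leaves, and there are never more than $2d$ zones.

Consider one path from the root to a leaf. It contains at most $2d-2$ splits. It contains at most $2d+1$ conflicts, since the total width starts at $2d$, never increases, and drops at each conflict. Each of these steps takes time $O(n)$. A closing probe deletes all the points it reaches, so the closing probes take time $O(dn)$ in total, including the selection of zones. Thus each path takes time $O(dn)$.
\end{proof}

The proof uses only that the lists are matchings. It therefore remains valid when each point of $\pi$ is restricted to a prescribed set of points of $\tau$, which includes the anchored problem of~\cite{JOP}.

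\subsection{Consequences}\label{ssec:consequences}

\begin{theorem}\label{thm:kernel}
There is a polynomial-time algorithm that transforms an instance of \PPM{} with $d=n-k\ge1$ into an equivalent instance of \PPM{} of size $d^{O(1)}$.
\end{theorem}

\begin{proof}
If $n\ge4^d$, we solve the instance in polynomial time by Theorem~\ref{thm:decide} and output an equivalent instance of constant size. Otherwise $\log_2 n<2d$, and Theorem~\ref{thm:digest} either rejects the instance or produces a digest with $O(d^6\log d)$ bits. Satisfiability of digests, with $d$ written in unary, is in NP: the thresholds are a certificate, and Observation~\ref{obs:ends} verifies it in time polynomial in the size of the digest. Since \PPM{} is NP-complete~\cite{BBL}, the digest can be transformed in polynomial time into an equivalent instance of \PPM, whose size is then polynomial in $d$.
\end{proof}

Our results also apply to arbitrarily long texts if we look for occurrences that skip few positions.

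\begin{corollary}
For any $\pi$, $\tau$ and $d\ge1$, the occurrences of $\pi$ that fit into $k+d$ consecutive positions of $\tau$ can be counted in time $O(d^2(k+d)n)+2^{O(d\log d)}n\log n$.
\end{corollary}

\begin{proof}
Consider the window formed by the positions from $j$ to $\min(j+k+d-1,n)$. The relevant occurrences that start at position $j$ are those inside this window, minus those inside the window without its first position. Both numbers are given by Theorem~\ref{thm:count}. The relative order of each window is obtained from that of the previous one in time $O(k+d)$.
\end{proof}

Finally, the dependence on $d$ is unlikely to be improved much. Jel\'inek, Opler and Pek\'arek~\cite{JOPgrid} reduce 3-SAT formulas of size $m$ to instances of \PPM{} of length $O(m\log m)$. Since $d<n$, an algorithm for \PPM{} or \SPPM{} with running time $2^{d^{1-\varepsilon}}n^{O(1)}$ for some $\varepsilon\in(0,1)$ would solve 3-SAT in time $2^{O(m^{1-\varepsilon/2})}$. This would contradict the satisfiability hypothesis of Stearns and Hunt~\cite{SH90}, which is consistent with the recent subexponential algorithms~\cite{SH26}.

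\section{Longest common patterns}\label{sec:lcp}

An \emph{alignment} of $\pi$ and $\tau$ is a partial map from $S_\pi$ to $S_\tau$ that is strictly increasing in both coordinates. Its \emph{cost} is the number of unmatched points in the two permutations together, and $\dist(\pi,\tau)$ is the minimum cost. Thus a longest common pattern has length $(k+n-\dist(\pi,\tau))/2$. We assume that $k\le n$.

Read one axis of both permutations in parallel. An alignment of cost at most $d$ then consists of at most $d+1$ \emph{runs} of matched points, possibly empty, separated by single unmatched points. Its \emph{script} on this axis is the word that records whether each of these unmatched points belongs to $\pi$ or to $\tau$. On a run, the shift along the axis is constant: it is the number of preceding letters $\tau$ minus the number of preceding letters $\pi$. In particular, the shift of a horizontal run fits that run. By inverting both permutations, we obtain vertical blocks and a vertical version of Proposition~\ref{pro:period}.

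We use iterative compression~\cite{RSV}, whose main step is the following lemma.

\begin{lemma}\label{lem:improve}
Given an alignment $\phi_0$ of cost at most $d$, an alignment of minimum cost can be found in time $2^{O(d^2\log d)}n$.
\end{lemma}

\begin{proof}
With respect to an alignment $\phi$, call a point of $\pi$ \emph{settled} if $\phi$ and $\phi_0$ both match it, and to the same point. Fix an alignment $\phi$ of minimum cost with as many settled points as possible. We show that its unsettled points lie in few blocks that can be guessed, and then we search within these blocks.

\begin{claim}\label{cla:component}
Every component $Q$ of the subgraph of $G_\pi$ induced by the unsettled points contains a point unmatched by $\phi_0$.
\end{claim}

\begin{proof}
Otherwise let $\phi'$ be equal to $\phi_0$ on $Q$ and to $\phi$ elsewhere. Suppose that $p\in Q$ precedes a matched point $p'\notin Q$ on some axis. The first point $r\notin Q$ after $p$ is adjacent to $Q$, so it is settled. On this axis we get $\phi_0(p)<\phi_0(r)=\phi(r)\le\phi(p')$. The case when $p'$ precedes $p$ is symmetric. Hence $\phi'$ is an alignment. It matches at least as many points as $\phi$ and has more settled points, a contradiction.
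\end{proof}

\subparagraph{Clusters.}
On each axis, the runs of $\phi$ and $\phi_0$ cut $\pi$ into at most $4d+1$ intervals. Each interval is a single point or lies in a run of both alignments. In the latter case, its points are all settled if the two shifts agree. If the shifts differ, its points are all unsettled, and it is a union of at most $125d^2$ blocks by Proposition~\ref{pro:period}. The unsettled points thus form at most $2d+1$ maximal intervals on each axis, with at most $4d$ gaps between them on the two axes together.

By the pigeonhole principle, there is $g=(6d^2)^j$ with $j\in[0,4d]$ such that no gap has length in $[g+1,6d^2g]$. We try all the values of $j$. Join the unsettled intervals across all the gaps of length at most $g$, and call the resulting intervals \emph{clusters}. There are at most $4d+2$ clusters, and two clusters on the same axis are separated by more than $6d^2g$ points. A cluster contains at most $2dg$ settled points, and it is a union of at most $K=125d^2(4d+1)+2dg$ blocks.

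The \emph{reach} of a point $z$ on an axis consists of $K$ blocks chosen greedily forwards from $z$ and $K$ blocks chosen greedily backwards from $z$, or fewer if the axis ends. It covers the cluster containing $z$ on that axis, if there is one. The \emph{candidates} of the reach are the first $6d^2g$ and the last $6d^2g$ points of each of its blocks.

\begin{claim}\label{cla:seed}
Let $C$ be a cluster containing $z$, and let $C'$ be a cluster on the other axis that shares an unsettled point $p$ with $C$. Then $C'$ contains a candidate of the reach of $z$ on the axis of $C$.
\end{claim}

\begin{proof}
Let $B$ be a block of the reach that contains $p$, and let $s$ be its period. Walk from $p$ towards $z$ in steps of length $s$ for as long as the walk stays in $B$. All the visited points lie in $C$, and each step changes either coordinate by at most $2d$. Since $C$ has at most $2dg$ settled points, consecutive unsettled points of the walk are at distance at most $2d(2dg+1)\le6d^2g$ on the other axis. Hence all of them lie in $C'$. The last one is at most $2dg$ steps from the end of the walk, so it is a candidate.
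\end{proof}

Call two clusters adjacent if they share an unsettled point. By Claim~\ref{cla:component}, every cluster is connected to one that contains a point unmatched by $\phi_0$. By Claim~\ref{cla:seed}, we can therefore guess one point in each cluster, together with the axis of the cluster, in such an order that each guessed point is unmatched by $\phi_0$ or is a candidate of an earlier reach. There are $2^{O(d\log d)}$ options for each point, and so $2^{O(d^2\log d)}$ guesses in total.

A point is \emph{fixed} on an axis if it lies outside all the guessed reaches on that axis. For the correct guess, every fixed point is settled. We discard the guesses in which some point unmatched by $\phi_0$ is fixed. The fixed points of an axis then form $O(d)$ intervals, on each of which $\phi_0$ has a constant shift.

\subparagraph{Finding the runs.}
We try all pairs of scripts of length at most $d$ that have the same number $e$ of letters $\pi$, and $e+n-k$ letters $\tau$. A script prescribes a sequence of \emph{segments} on its axis of $\pi$: the runs with their shifts, and one-point segments for the unmatched points of $\pi$. We look for the $O(d)$ endpoints of the segments, subject to three conditions.
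\begin{enumerate}
\item On each axis, the segments partition $[k]$ in the prescribed order, and the segments for unmatched points have length one.
\item Each fixed interval meets only runs whose shift is that of $\phi_0$.
\item Each point is either unmatched on both axes, or lies in two runs whose shifts form a pair from its list.
\end{enumerate}
Any such choice defines an alignment whose cost is the length of the scripts. Indeed, between two runs the shift drops by at most the number of unmatched points of $\pi$ that separate them, so the map is strictly increasing in both coordinates. For the correct guesses, $\phi$ provides such a choice.

The first two conditions are Boolean combinations of linear inequalities in the endpoints. For a point fixed on both axes, the third condition follows from the second. Every other point lies in a block of a reach, and so in one of $2^{O(d\log d)}$ horizontal or vertical progressions, each with a common list. For one progression, the third condition says the following: for every forbidden pair of a horizontal and a vertical segment, the indices of its points in the first segment and the indices of its points in the second form disjoint intervals.

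Apart from truncation to the index range of the progression, the ends of these intervals are obtained from the endpoints by subtracting a constant, dividing by a nonzero integer of absolute value at most $2d$, and rounding. A one-point progression needs only direct comparisons. We guess the residues of all the endpoints modulo $\lcm(1,\dots,2d)=2^{O(d)}$, which gives $2^{O(d^2)}$ options, and we take the quotients as variables. The rounded expressions become affine functions with integer coefficients of size $2^{O(d)}$.

Lemma~\ref{lem:digits} now applies with $m=O(d)$, $q=2^{O(d\log d)}$ and $W=2^{O(d)}$. It finds a valid choice, if there is one, in time $2^{O(d^2\log d)}\log n$. Computing the reaches takes time $2^{O(d\log d)}n$ per guess. We return the cheapest alignment found over all the guesses.
\end{proof}

\begin{theorem}\label{thm:lcp}
Given $d$ and two permutations $\pi$ and $\tau$ of length at most $n$, we can decide in time $2^{O(d^2\log d)}n^2$ whether $\dist(\pi,\tau)\le d$, and if so, find a longest common pattern.
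\end{theorem}

\begin{proof}
Let $\pi^j$ and $\tau^j$ be the permutations ordered in the same way as the entries of $\pi$ and $\tau$ at positions at most $j$. Suppose that $\dist(\pi,\tau)\le d$, and restrict an optimal alignment to these prefixes. Some matched pairs have exactly one point in the prefixes. Since the alignment is increasing, these points all belong to the same permutation, and since shifts are at most $d$ in absolute value, there are at most $d$ of them. Hence $\dist(\pi^j,\tau^j)\le2d$ for every $j$.

We compute an optimal alignment of $\pi^j$ and $\tau^j$ for $j=1,\dots,n$, rejecting as soon as its cost exceeds $2d$. The alignment for $j$ gives an alignment for $j+1$ of cost at most $2d+2$, and Lemma~\ref{lem:improve} turns it into an optimal one. For $j=n$ we obtain an optimal alignment of $\pi$ and $\tau$, and we compare its cost with $d$.
\end{proof}

\end{document}
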